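\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\begin{center}
{\large\bf\textsf{Classification of Scalar Field Theories with Type-II Defects}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all theories of finitely many real scalar fields in $1+1$ dimensions, with canonical kinetic term and analytic potential, which admit a regular momentum conserving defect. The defect may carry any number of auxiliary fields with nonlinear couplings. Every such defect is a frozen B\"acklund transformation, and the bulk theory must be a direct sum of quadratic, sine-Gordon and finite or affine Toda models. Two such theories with potentials bounded below can be joined exactly when they have the same number of fields and the same massive summands.
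\end{abstract}

\section{Introduction}

A point defect breaks translation invariance, but in some models a modified momentum is still conserved \cite{bcz1,bcz2}. Type II defects, which carry an auxiliary field, were found in \cite{cz1} for the sine-Gordon and Tzitz\'eica-Bullough-Dodd models. Aguirre, Araujo, Gomes and Zimerman \cite{aagz} obtained them from gauge transformations of the Lax pairs of these two models and deduced infinitely many conserved charges. Defects for further Toda theories were constructed in \cite{robertson,bb,bristow}. In particular, ref.~\cite{bb} gives a normal form for defects with constant kinetic couplings and extends them to B\"acklund transformations.

In all these examples the bulk theory is chosen to be integrable. Corrigan and Zambon \cite{cz2} left the potentials free, and solved the resulting problem for one field on each side and one auxiliary field. They found only the known integrable models. They also raised, as an open question, the possibility that integrable models are characterised by the existence of such defects.

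The aim of this paper is to solve the classification problem for any number of bulk and auxiliary fields. Let $u\in\R^r$ live on $x<0$ and $v\in\R^{r'}$ on $x>0$, with Lagrangian densities $\frac12(u_t^2-u_x^2)-U(u)$ and $\frac12(v_t^2-v_x^2)-V(v)$. At $x=0$ we add
\begin{equation}
L_D=\theta_A(z)\,\dot z^A-\Phi(z),\qquad z=(u,v,\Lambda),
\end{equation}
where $\Lambda$ is a finite, possibly empty, set of auxiliary fields and $z$ ranges over an open set. All functions are real analytic. With $\omega=-d\theta$ the defect conditions are
\begin{equation}
\iota_{\dot z}\,\omega=d\Phi+u_x\cdot du-v_x\cdot dv. \label{dc}
\end{equation}
We call the defect \emph{regular} if no non-zero vector along the $\Lambda$ directions lies in the kernel of $\omega$. This means that varying $\Lambda$ gives independent differential equations. It holds for the type I and type II Lagrangians and for the normal form of \cite{bb}. Some such assumption is needed, because the constraint $u=v$ joins any theory to itself. The defect \emph{conserves momentum} if there is a function $\Omega(z)$ such that
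\begin{equation}
\tfrac12(u_t^2+u_x^2)-U-\tfrac12(v_t^2+v_x^2)+V=-d\Omega(\dot z) \label{mc}
\end{equation}
for all $(z,\dot z,u_x,v_x)$ satisfying (\ref{dc}). We say that $U$ and $V$ \emph{can be joined} if a regular momentum conserving defect exists.

By a \emph{block} we mean one of the potentials
\begin{equation}
\tfrac12ku^2+cu,\qquad -c\cos(\beta u+\delta),\qquad \sum_i c_i\,e^{\alpha_i\cdot u}. \label{blocks}
\end{equation}
The first two involve one field, with $c\beta\neq0$ in the second. In the third, the $c_i$ are real and non-zero. The real vectors $\alpha_i$ span the field space, and $2\alpha_i\cdot\alpha_j/\alpha_j^2$ is an indecomposable Cartan matrix of finite or affine type.

\medskip\noindent{\bf Theorem 1.} {\it If $U$ can be joined to some $V$ then, up to a constant and an orthogonal transformation of the fields, $U$ is a sum of blocks in disjoint sets of fields. Conversely, every such sum can be joined to itself.}

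\medskip
A sum of blocks is bounded below exactly when all $c_i>0$ and each quadratic block has $k>0$ or $k=c=0$. Its \emph{massive} blocks are then the quadratic ones with $k=m^2>0$, the sine-Gordon ones and the affine Toda ones. We identify blocks that differ by a constant or by an isometry of field space, translations included.

\medskip\noindent{\bf Theorem 2.} {\it Two potentials which are bounded below can be joined if and only if $r=r'$, both are sums of blocks, and their massive blocks coincide, with multiplicities.}

\medskip
Thus momentum conservation at one defect forces the bulk to be an integrable model of the known kind \cite{mop}. No vacuum, exponential ansatz or Lax pair is assumed. For $r=1$ the only nonlinear equations allowed are Liouville's and the real forms of the two models of \cite{aagz}, however many auxiliary fields are used. The main content of both theorems is necessity.

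In section 2 we derive the B\"acklund transformation from (\ref{mc}). In section 3 we classify the potentials by studying the Lie algebra generated by its vector fields, in the spirit of \cite{we}. We use Kac's local Lie algebras \cite{kac68} and the known fact that Lie algebras of vector fields satisfy polynomial identities \cite{razmyslov}. Section 4 shows that the lists are attained, using a classical limit of the formulas of \cite{gklo}. In section 5 we construct the defect matrix and compare the two sides. The idea of comparing B\"acklund related equations through subalgebras of finite codimension is due to Igonin \cite{igonin}.

\section{The B\"acklund transformation}

Given a function $f(z)$, call $(\xi,u_x,v_x)$ an \emph{$f$-solution} if the tangent vector $\xi$ obeys
\begin{equation}
\iota_\xi\omega=df+u_x\cdot du-v_x\cdot dv .
\end{equation}
We write $u_t=\xi u$, $u_\pm=u_t\pm u_x$, and similarly for $v$. Regularity says that the linear map $(\xi,u_x,v_x)\mapsto\iota_\xi\omega-u_x\cdot du+v_x\cdot dv$ is onto. Hence $f$-solutions exist, and the $0$-solutions at each point form a space of dimension $r+r'$. Regularity also shows that a $0$-solution is determined by $u_\pm,v_\pm$. For an $f$-solution and an $f'$-solution, the antisymmetry of $\omega$ gives
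\begin{equation}
2(\xi f'+\xi' f)=v_+\cdot v_+'-v_-\cdot v_-'-u_+\cdot u_+'+u_-\cdot u_-'. \label{anti}
\end{equation}

The $\Phi$-solutions form an affine space over the $0$-solutions. The quadratic part of (\ref{mc}) therefore gives $u_+^2+u_-^2=v_+^2+v_-^2$ for every $0$-solution. Together with (\ref{anti}) this yields $u_\pm^2=v_\pm^2$. By positivity, a $0$-solution is determined by $u_\pm$ alone and also by $v_\pm$ alone. It follows that $r=r'$, that $u_\pm$ are arbitrary, and that
\begin{equation}
v_\pm=O_\pm(z)\,u_\pm \label{rot}
\end{equation}
with orthogonal matrices $O_\pm$, which are not assumed constant.

Let $\epsilon_a$, $a=1,\dots,r$, be the unit vectors. Denote by $X_a$ and $Y_a$ the vector fields of the $0$-solutions with $(u_+,u_-)=(2\epsilon_a,0)$ and $(0,2\epsilon_a)$. Denote by $Z_f$ that of the $f$-solution with $u_\pm=0$. By (\ref{anti}), this last solution has $v_+=O_+Xf$ and $v_-=-O_-Yf$. The general solution of (\ref{dc}) is thus
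\begin{equation}
\dot z=\tfrac12u_+\cdot X+\tfrac12u_-\cdot Y+Z_\Phi,\qquad v_+=O_+(u_++X\Phi),\qquad v_-=O_-(u_--Y\Phi). \label{gen}
\end{equation}
The linear and constant terms of (\ref{mc}) become
\[
X\Omega=X\Phi,\qquad Y\Omega=-Y\Phi,\qquad Z_\Phi\Omega=U-V+\tfrac14|X\Phi|^2+\tfrac14|Y\Phi|^2 .
\]
Put $D=\frac12(\Phi+\Omega)$ and $\bar D=\frac12(\Phi-\Omega)$, so that $Y_aD=X_a\bar D=0$. Equation (\ref{anti}) gives $4Z_DD=|XD|^2$, $4Z_{\bar D}\bar D=-|Y\bar D|^2$ and $Z_D\bar D+Z_{\bar D}D=0$. In terms of $X_0=Z_{2D}$ and $Y_0=Z_{2\bar D}$, the remaining condition is
\begin{equation}
X_0\bar D=V-U. \label{UV}
\end{equation}

Now take $\xi\in\{X_a,X_0\}$ and $\xi'\in\{Y_b,Y_0\}$, and let $f'\in\{0,2\bar D\}$ be the function belonging to $\xi'$. The first solution has $(u_x,v_x)=(\xi u,\xi v)$ and the second has $(u_x,v_x)=-(\xi'u,\xi'v)$, with $\xi u$ and $\xi'u$ constant. Since $\omega$ is closed,
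\[
\iota_{[\xi,\xi']}\omega=L_\xi\iota_{\xi'}\omega-\iota_{\xi'}d\iota_\xi\omega=d(\xi f')+(\xi\xi'v+\xi'\xi v)\cdot dv .
\]
Except for the pair $(X_0,Y_0)$ we have $\xi f'=0$. The commutator is then a $0$-solution with $u_\pm=0$ and $v_+=-2\xi'\xi v$, so it vanishes. For $(X_0,Y_0)$, equation (\ref{UV}) shows that it is a $0$-solution with $u_\pm=\mp2\nabla U$ and $v_+=-2Y_0X_0v-2\nabla V$. With $H_a=X_a-Y_a$ we obtain
\begin{gather}
[X_a,Y_b]=[X_a,Y_0]=[X_0,Y_b]=0,\qquad [X_0,Y_0]=-\nabla U\cdot H, \label{comm}\\
Y_bX_av=Y_0X_av=Y_bX_0v=0,\qquad Y_0X_0v=O_+\nabla U-\nabla V. \label{vrel}
\end{gather}
The $H_a$ are linearly independent at each point. Indeed, $e\cdot H$ has $u_x=2e$, while a $0$-solution with $\xi=0$ has $u_x=0$.

Let $\pa_\pm=\pa_t\pm\pa_x$. By (\ref{comm}), the system
\begin{equation}
\pa_+z=\pa_+u\cdot X+X_0,\qquad \pa_-z=\pa_-u\cdot Y+Y_0 \label{bt}
\end{equation}
is compatible exactly when $\pa_+\pa_-u=-\nabla U$. Then (\ref{vrel}) gives $\pa_+\pa_-v=-\nabla V$. So (\ref{bt}) is a B\"acklund transformation, and at $x=0$ it reproduces (\ref{gen}).

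We could equally have normalised the solutions by $v$. This gives $X'=O_+X$ and $X_0'=X_0-(X_0v)\cdot X'$, and likewise $Y',Y_0'$. The same calculation shows that they obey (\ref{comm}) and (\ref{vrel}) with the two sides interchanged.

\section{The bulk potentials}

\subsection{A graded Lie algebra}

For elements of a Lie algebra define
\begin{equation}
T_K(A_1,\dots,A_K;B_1,\dots,B_K;C)=\sum_{\sigma\in S_K}\operatorname{sgn}\sigma\;\ad[A_{\sigma(1)},B_1]\cdots\ad[A_{\sigma(K)},B_K]\,C .
\end{equation}
On vector fields in $n$ variables, $T_K$ vanishes identically for large $K$. To see this, note that each term of its coordinate expression contains $2K$ derivatives. By antisymmetry, a term survives only if the $K$ fields $A_i$ enter through distinct pairs (component, derivative). There are $n_2=n\binom{n+2}{2}$ such pairs of order at most two. A surviving term thus needs at least $3(K-n_2)$ derivatives, which is impossible for $K>3n_2$.

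We work near a point $z_0$ and translate $u$ so that $u(z_0)=0$. Let $\fa_+$ be the real Lie algebra generated by $X_a,\lambda X_0$, and $\fa_-$ the one generated by $Y_a,\lambda^{-1}Y_0$. The formal variable $\lambda$ defines a grading. A vector field is called \emph{vertical} if it annihilates $u$. All commutators of the generators are vertical. Let $\fc_+\subset\fa_+$ be the ideal generated by the $[X_a,X_b]$, and define $\fc_-$ similarly.

The span of $\fc_+$ over functions of $u$ is stable under all the generators. For $X_a,X_0,Y_a$ this is clear. For $Y_0$ it follows by induction on the length of a bracket, because $\ad Y_0$ kills $X_a$, sends $X_0$ to $\nabla U\cdot H$, and $[\nabla U\cdot H,c]=\nabla U\cdot[X,c]$ for $c\in\fc_+$. The same holds for $\fc_-$.

Restrict the vertical elements of the algebra generated by $\fa_\pm$ to $W=\{u=0\}$. The restrictions of $\fc_\pm$ are then ideals. We divide by their sum and complexify. The result is a graded Lie algebra $\fL$ in which $T_K=0$ for large $K$.

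For a polynomial $\phi(s_1,\dots,s_r)$ set $E_\phi=\lambda\phi(\ad X)X_0$ and $F_\phi=-\lambda^{-1}\phi(\ad Y)Y_0$. The ordering of factors does not matter in $\fL$. Writing $h$ for $h\cdot H$, we find from (\ref{comm}) that
\begin{equation}
\begin{gathered}
{}[h,h']=0,\qquad [h,E_\phi]=E_{(h\cdot s)\phi},\qquad [h,F_\phi]=-F_{(h\cdot s)\phi},\\
[E_\phi,F_\psi]=(\phi\psi)(\pa)\nabla U(0).
\end{gathered}\label{loc}
\end{equation}

Some combinations of the $H_a$ may vanish in $\fL$. They form the subspace $\fk\subset\R^r$ of those $e$ for which $e\cdot H=c_++c_-$ on $W$, with $c_\pm\in\fc_\pm$ of degree zero. For $e\in\fk$ we have $E_{(e\cdot s)\phi}=0$, so by (\ref{loc}) all Taylor coefficients of $\pa_e\nabla U$ lie in $\fk$. Hence $U=U_0+U_1$, with $U_0$ a function on $\fk$ and $U_1$ a function on $\fk^\perp$. We now show that $U_0$ has degree at most two.

Choose $c_\pm$ linear in $e\in\fk$ and put $N_e=e\cdot X-c_+$. This field commutes with $\fa_-$. Along $W$ it equals $e\cdot Y+c_-$, which commutes with $\fa_+$. So for vertical $A\in\fa_+$ the bracket $[N_e,A]$ vanishes on $W$. It is invariant under the flows of the $Y_a$, and therefore vanishes near $z_0$. Three facts follow:
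\begin{itemize}
\item $N_e$ commutes with $[X_0,Y_0]$;
\item $S(e,b)=[N_e,b\cdot H]=[N_e,b\cdot X]$ commutes with $N_e$;
\item $S(e,b)=[N_e,N_b]$ is antisymmetric for $e,b\in\fk$.
\end{itemize}
Transporting $\nabla U\cdot H$ by the time one flow of $N_e$, for small $e$, gives at $z_0$
\[
\nabla U(e)\cdot H+S(e,\nabla U(e))=\nabla U(0)\cdot H .
\]
Given $e'\in\fk$, apply a covector whose value on $b\cdot H$ is $b\cdot e'$. Since $\nabla U(e)=\nabla U_0(e)+\nabla U_1(0)$, we find that $(e'+Je)\cdot\nabla U_0(e)$ is an affine function of $e$, for some antisymmetric matrix $J$. So $\Hess U_0$ is invariant under Killing fields which span the tangent space near $0$. Consequently $\Delta U_0$ and $|\Hess U_0|^2$ are constant, and
\[
0=\tfrac12\Delta|\Hess U_0|^2=\sum_{a,b,c}(\pa_a\pa_b\pa_cU_0)^2 .
\]
Thus $U_0$ is a sum of quadratic blocks, up to a constant. For the rest of this section we replace $U$ by $U_1$, so that $\fh=\C^r$ is embedded in $\fL$.

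\subsection{Admissible potentials}

We consider local Lie algebras $G=G_{-1}\oplus\fh\oplus G_1$ \cite{kac68} with $\fh$ abelian. Such an algebra consists of two $\fh$-modules $G_{\pm1}$ and an invariant bracket $G_1\times G_{-1}\to\fh$. Suppose an image of $G$ generates a graded Lie algebra. By the Jacobi identity, its degree zero part is the image of $\fh$, and its positive and negative parts are generated by $G_1$ and $G_{-1}$.

Call $G$ \emph{admissible} if it has a homomorphism, injective on $\fh$, to a graded Lie algebra $\fL$ in which some $T_K$ vanishes. Three operations preserve this property.

(a) A local algebra which maps to $G$, injectively in degree zero, is admissible.

(b) We may divide by submodules of $G_{\pm1}$ which commute with $G_{\mp1}$. Indeed, we may assume that $G$ generates $\fL$. By the Poincar\'e-Birkhoff-Witt theorem, the ideals generated by these submodules then lie in strictly positive and strictly negative degrees respectively.

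(c) We may rescale a basis of $G$ by integer powers of $\tau$, so that the structure constants are polynomials in $\tau$, and then set $\tau=0$. Indeed, the rescaled basis generates a Lie algebra $\fL'\subset\fL\otimes\C[\tau^{\pm1}]$ over $\C[\tau]$. Its degree zero part is freely spanned by the rescaled basis of $\fh$, so $\fL'/\tau\fL'$ serves as the new target.

Call a complex potential $f$ admissible if (\ref{loc}), with $f$ in place of $U$, defines an admissible local algebra. By (b), we may then put $E_\phi=F_\phi=0$ whenever $\phi(\pa)\nabla f=0$. By (a), every $\phi(\pa)f$ is admissible, through the map $E_\psi\mapsto E_{\phi\psi}$. So is the restriction of $f$ to a complexified real subspace along which $\nabla f$ is tangent to that subspace.

We first show that $U$ is an exponential polynomial. Let $I$ be the ideal of all $\phi$ with $\phi(\pa)\nabla U=0$, and let $\mathcal Z\subset\C^r$ be its zero set. By (\ref{loc}),
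\[
0=T_K(E_{\phi_1},\dots,E_{\phi_K};F_{\psi_1},\dots,F_{\psi_K};E_{\bf 1})=E_\chi,\qquad
\chi(s)=\det\big(s\cdot(\phi_i\psi_j)(\pa)\nabla U(0)\big).
\]
Bracketing with all $F_\psi$ gives $\chi\in I$. So for $\alpha\in\mathcal Z$ the bilinear form $(\phi,\psi)\mapsto(\phi\psi)(\pa)\pa_\alpha U(0)$ has rank less than $K$. The annihilator $I_\alpha$ of $\pa_\alpha U$ therefore has finite codimension. Since $(\alpha\cdot s)I_\alpha\subset I$, only finitely many $\alpha'\in\mathcal Z$ have $\alpha\cdot\alpha'\ne0$.

The set $\mathcal Z$ is stable under complex conjugation, so no non-zero point of it is orthogonal to its span. Letting $\alpha$ run over a basis of that span chosen in $\mathcal Z$, we see that $\mathcal Z$ is finite. Hence $I$ has finite codimension and
\begin{equation}
U=P_0(u)+\sum_{\alpha\neq0}P_\alpha(u)\,e^{\alpha\cdot u}, \label{exppol}
\end{equation}
a finite sum with polynomial coefficients. By the Chinese remainder theorem, differentiating each $P_\alpha$ by its own constant coefficient operator gives a function of the form $\phi(\pa)U$. All these functions are admissible, and they include the translates of $U$.

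\subsection{Two obstructions}

(i) \emph{Suppose $T_K=0$ in a Lie algebra containing $\fh$. Let $e_i,f_i$ $(i=1,2)$ be weight vectors of weights $\pm\alpha_i$, with $[e_i,f_j]=\delta_{ij}h_i\in\fh$. If $\alpha_1\cdot h_2$ and $\alpha_2\cdot h_2$ are not both zero, then}
\begin{equation}
2\,\alpha_2\cdot h_1=-k\,\alpha_1\cdot h_1\quad\text{for some integer }k\ge0. \label{cartan}
\end{equation}

To prove it, put $a=\alpha_1\cdot h_1$, $b=\alpha_2\cdot h_1$, $c=\alpha_1\cdot h_2$, $d=\alpha_2\cdot h_2$ and
\[
x_m=(\ad e_1)^me_2,\qquad y_m=(\ad f_1)^mf_2,\qquad \gamma_m=m\big(b+\tfrac12(m-1)a\big).
\]
Then $[x_m,f_1]=\gamma_mx_{m-1}$, so that
\[
[x_m,y_l]=\gamma_m[x_{m-1},y_{l-1}]+[f_1,[x_m,y_{l-1}]].
\]
The initial values $[x_m,y_0]$ are $h_2$, $-ce_1$ and $0$ for $m=0$, $m=1$ and $m\geq2$. Induction gives $[x_m,y_{m-1}]=-\gamma_2\cdots\gamma_m\,ce_1$ and
\begin{equation}
[x_m,y_l]=0\quad(|m-l|\ge2),\qquad [x_m,y_m]=\gamma_2\cdots\gamma_m\,(bh_2+mch_1)\quad(m\geq1), \label{string}
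\end{equation}
where the case $l>m$ follows by exchanging $e_i$ and $f_i$.

If (\ref{cartan}) fails, all $\gamma_m$ are non-zero. Then $\alpha_2\cdot[x_m,y_m]=\gamma_1\cdots\gamma_m(d+mc)\ne0$ for large $m$. Evaluate $T_K$ on $A_i=x_{m+2i}$, $B_i=y_{m+2i}$ and $C=e_2$. Only the identity permutation contributes, and it gives a non-zero multiple of $e_2$. This is a contradiction, since $h_2\neq0$ implies $e_2\ne0$.

\medskip
(ii) \emph{The one-field potential $u^3$ is not admissible.}

After normalising and using (b), its local algebra has a basis $H,E_i,F_j$ with $i,j=0,1,2$ and
\begin{equation}
[H,E_i]=E_{i+1},\qquad [H,F_j]=-F_{j-1},\qquad [E_i,F_j]=\delta_{ij}H,\qquad E_3=F_{-1}=0. \label{cubic}
\end{equation}
Let $w_k=(\ad E_0)^kH$ and $Q=[F_1,F_0]$. For $k\geq1$ we have $[F_1,w_k]=w_{k-1}$ and $[F_2,w_k]=0$. For $j=0,\dots,4$ the elements $(\ad E_0)^jQ$ are $Q,F_0,H,w_1,w_2$. Their brackets $[\,\cdot\,,H]$ are $0,0,0,E_2,[E_0,E_2]$. The identity
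\[
[Q,w_k]=\sum_j(-1)^j\binom kj(\ad E_0)^{k-j}\big[(\ad E_0)^jQ,H\big]
\]
then gives $[Q,w_3]=-E_2$ and $[Q,w_4]=-3[E_0,E_2]$.

Put $A_1=w_4$, $B_1=(\ad F_2)^2Q$ and $w=[H,A_1]$. We have $[F_2,w]=w_3$ and $[Q,w]=-3[E_1,E_2]$, so
\[
[B_1,w]=-3(\ad F_2)^2[E_1,E_2]-2[F_2,[Q,w_3]]=3H-2H=H.
\]
The substitution $E_i\leftrightarrow F_{2-i}$, $H\to-H$ preserves (\ref{cubic}). Let $A_2$ and $B_2$ be the images of $B_1$ and $A_1$ under it.

The relations (\ref{cubic}) are homogeneous if $H,E_i,F_j$ are given weights $1,i,1-j$. A bracket of degree zero therefore vanishes unless its weight is $1$. The elements $A_1,A_2$ have degree $4$ and weights $1,3$, while $B_1,B_2$ have degree $-4$ and weights $-1,-3$. Together with the calculation above and its image, this gives
\[
[A_i,B_j]=0,\qquad [B_j,[A_i,H]]=-\delta_{ij}H .
\]

So $-\ad B_j$ acts on $\ad A_{i_1}\cdots\ad A_{i_k}H$ by deleting the last factor if $i_k=j$, and gives zero otherwise. These vectors are therefore linearly independent: no non-zero noncommutative polynomial in $\ad A_1,\ad A_2$ annihilates $H$. Let $C_j=(\ad A_1)^jA_2$. The operators $\ad C_j$ generate a free associative algebra, because their leading words $(\ad A_1)^j\ad A_2$ do. Hence $T_K(C_1,\dots,C_K;C_{K+1},\dots,C_{2K};H)\neq0$ for every $K$, which proves (ii).

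\subsection{The exponents}

We now apply (i) and (ii) to (\ref{exppol}). By an exponent we mean an $\alpha\neq0$ with $P_\alpha\neq0$.

\medskip
\emph{Pairs of exponents.} For distinct exponents, $e^{\alpha\cdot u}+e^{\alpha'\cdot u}$ is admissible. Its local algebra has the form in (i), with $h_1=\alpha_1=\alpha$ and $h_2=\alpha_2=\alpha'$. Therefore
\begin{equation}
\alpha\cdot\alpha'\neq0\quad\Longrightarrow\quad\alpha^2\neq0\ \text{ and }\ 2\alpha\cdot\alpha'/\alpha^2\in\{-1,-2,\dots\}. \label{pair}
\end{equation}
If $\alpha$ is not real we can take $\alpha'=\bar\alpha$. It follows that $\alpha^2\ne0$ for every exponent.

\medskip
\emph{The coefficients $P_\alpha$ are constant.} Otherwise some $(\beta\cdot u)e^{\alpha\cdot u}$ with $\beta\ne0$ is admissible. Take a polynomial $\eta$ of degree one with $\eta(\alpha)=0$ and $\beta\cdot\nabla\eta=1$. In the basis $e_1=E_\eta$, $e_2=\tau E_{\bf 1}$, $f_1=F_{\bf 1}$, $f_2=\tau^{-1}F_\eta$, the vectors $e_1,f_2$ have weights $\alpha,-\alpha$, and
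\begin{gather*}
[h,e_2]=(\alpha\cdot h)e_2+\tau(\beta\cdot h)e_1,\qquad [h,f_1]=-(\alpha\cdot h)f_1-\tau(\beta\cdot h)f_2,\\
[e_1,f_1]=[e_2,f_2]=\alpha,\qquad [e_1,f_2]=0,\qquad [e_2,f_1]=\tau\beta .
\end{gather*}
At $\tau=0$, equation (\ref{cartan}) would give $2\alpha^2=-k\alpha^2$, which is impossible.

\medskip
\emph{Complex exponents.} Let $\alpha$ be non-real. By (\ref{pair}), $2\alpha\cdot\bar\alpha=-k\alpha^2$ for a positive integer $k$, so $\alpha^2$ is real. Since $|\alpha^2|\le\alpha\cdot\bar\alpha$ we have $k\ge2$, and $k=2$ only if $\alpha$ is purely imaginary.

Suppose $k\geq3$, and use (\ref{string}) with $\alpha_1=\alpha$ and $\alpha_2=\bar\alpha$. Here $\gamma_1\gamma_2\gamma_3\neq0$. The pairs $(x_1,y_1)$ and $(x_3,y_3)$ again obey the relations in (i). Their weights are $\mu_m=\bar\alpha+m\alpha$, and $[x_m,y_m]$ is a non-zero multiple of $\mu_m$. But $\mu_3\cdot\mu_1=2\mu_1^2=2(2-k)\alpha^2\ne0$, which contradicts (\ref{cartan}).

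So $\bar\alpha=-\alpha$. Applying (\ref{pair}) to both $\alpha$ and $-\alpha$ shows that they are orthogonal to all other exponents. They form a sine-Gordon block.

\medskip
\emph{Real exponents.} By (\ref{pair}) these define a generalised Cartan matrix whose symmetrisation is positive semidefinite. Its indecomposable components are of finite or affine type \cite[Ch.~4]{kac}, and they span mutually orthogonal subspaces.

\medskip
\emph{The polynomial $P_0$.} If $\deg P_0\geq3$, some real derivative $P$ of it is an admissible cubic. For multi-indices $\mu$, apply (c) to the basis $\tau^{-1}\epsilon_a$, $\tau^{-|\mu|}E_{s^\mu}$, $\tau^{1-|\mu|}F_{s^\mu}$. This shows that the homogeneous cubic part $P_3$ of $P$ is admissible. At a maximum of $P_3$ on the unit sphere, $P_3>0$ and $\nabla P_3$ is radial. Restriction to that line contradicts (ii).

Hence $P_0=\frac12u\cdot Mu+c\cdot u$ up to a constant, with $M$ real and symmetric. After a translation we may assume $c\in\ker M$.

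If $e^{\alpha\cdot u}+\beta\cdot u$ is admissible and $\alpha^2\neq0$, then (i) with $\alpha_1=0$, $h_1=\beta$ and $\alpha_2=h_2=\alpha$ gives $\alpha\cdot\beta=0$. Taking first derivatives of $P_0$, we get $M\alpha=0$ for every exponent. Restricting $e^{\alpha\cdot u}+P_0$ to $\ker M$ then gives $\alpha\cdot c=0$. So $P_0$ depends only on the directions orthogonal to all exponents, and diagonalising $M$ splits it into quadratic blocks.

This proves the first statement of Theorem 1.

\section{Defects for the allowed models}

Write $u=p+q$ and $v=p-q$. The left side of (\ref{mc}) is then $p_+\cdot q_++p_-\cdot q_--U+V$.

For one field, the type I Lagrangian $L_D=-2p\dot q-D(p)-\bar D(q)$ conserves momentum if $D'\bar D'=2(U-V)$ \cite{bcz1,cz2}. With $V=U$, the quadratic block is obtained from $D'=kp+c$ and $\bar D'=4q$. The sine-Gordon block is obtained from $D'=4c\sin(\beta p+\delta)$ and $\bar D'=\sin\beta q$.

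For Toda blocks we use coordinates $(p,\xi,\bar y)$ with $\xi,\bar y\in\R^n$. Set $q=L\xi$ for a surjective linear map $L$, set $y=L^Tp-\bar y$, and take
\begin{equation}
L_D=-2(y-\bar y)\cdot\dot\xi-D(\xi,y)-\bar D(\xi,\bar y). \label{typeII}
\end{equation}
This is a regular defect of the kind considered in \cite{cz1,bb}. Its equations give
\begin{gather*}
4\dot\xi=\bar D_{\bar y}-D_y,\qquad 2q_+=-LD_y,\qquad 2q_-=L\bar D_{\bar y},\\
4\dot y=2L^Tp_++D_\xi+\bar D_\xi,\qquad 4\dot{\bar y}=2L^Tp_--D_\xi-\bar D_\xi .
\end{gather*}
Hence $\frac{d}{dt}(D-\bar D)=\frac12\Pi-p_+\cdot q_+-p_-\cdot q_-$, where $\Pi=D_\xi\cdot\bar D_{\bar y}+D_y\cdot\bar D_\xi$. Momentum is conserved if $\Pi=2(U-V)$.

Let $a_{ij}=2\alpha_i\cdot\alpha_j/\alpha_j^2$. There are positive integers $d_j$ such that the numbers $\ell_i=\sum_ja_{ij}d_j$ all vanish in the affine case and are all positive in the finite case \cite[Thm.~4.3]{kac}. Take variables $\xi_{ia}$ with $1\le a\le d_i$, and put $q=\sum_{i,a}\xi_{ia}\alpha_i/\alpha_i^2$. Then $\alpha_i^2(y_{ia}+\bar y_{ia})=\alpha_i\cdot p$. Writing $\sh w=2\sinh(w/2)$, and following the pattern of \cite{gklo}, set
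\begin{align*}
A_{ia}&=\prod_{b\ne a}\sh(\xi_{ia}-\xi_{ib})^{-1}\prod_{j>i}\prod_b\sh(\xi_{ia}-\xi_{jb})^{-a_{ij}},\\
B_{ia}&=e^{\ell_i\xi_{ia}/2}\prod_{b\ne a}\sh(\xi_{ia}-\xi_{ib})^{-1}\prod_{j<i}\prod_b\sh(\xi_{ia}-\xi_{jb})^{-a_{ij}},\\
D&=\sum_{i,a}c_i\,e^{\alpha_i^2y_{ia}}A_{ia},\qquad \bar D=\sum_{i,a}\frac{2}{\alpha_i^2}\,e^{\alpha_i^2\bar y_{ia}}B_{ia}.
\end{align*}

The term of $\Pi$ with $(i,a)\neq(j,b)$ is proportional to $\alpha_j^2\pa_{jb}\ln A_{ia}+\alpha_i^2\pa_{ia}\ln B_{jb}$. For $j<i$ both summands vanish. For $j\geq i$ they cancel, because $\alpha_j^2a_{ij}$ is symmetric. This leaves
\[
\Pi=2\sum_ic_i\,e^{\alpha_i\cdot p}\sum_a\pa_{ia}(A_{ia}B_{ia}).
\]
The inner sum is the sum of the residues, in one period strip, of the $2\pi i$-periodic function
\[
R_i(w)=e^{\ell_iw/2}\prod_{j,b}\sh(w-\xi_{jb})^{-a_{ij}} .
\]
It therefore equals $R_i(+\infty)-R_i(-\infty)$. The first limit is $e^{\alpha_i\cdot q}$. The second is $e^{-\alpha_i\cdot q}$ if $\ell_i=0$, and zero if $\ell_i>0$. So an affine block is joined to itself, and a block of finite type is joined to $V=0$. These defects are defined for all values of $u$ and $v$.

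A constant $C$ in $U-V$ is produced by (\ref{typeII}) with no bulk fields, $D=y$ and $\bar D=2C\xi$. Direct sums and isometries of either field space preserve regularity and momentum conservation.

Two defects can also be fused, by adding their Lagrangians and treating the intermediate field as auxiliary. Its equation identifies the two intermediate values of the $x$-derivative, so the two relations (\ref{mc}) add. The result is regular, since a $0$-solution with $u_\pm=0$ vanishes on the first defect and hence on the second. In particular, any two sums of finite type blocks and massless fields of the same total rank can be joined through the zero potential. This proves the sufficiency parts of both theorems.

\section{Defect matrices and the massive blocks}

Let $U$ and $V$ be bounded below and joined by a defect. We know that $r=r'$ and that both are sums of blocks. We translate the fields so that the quadratic blocks are $\frac12m^2u^2$ and the sine-Gordon blocks have $\delta=0$ and $c>0$. The latter are treated as affine blocks with exponents $\pm i\beta$.

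\subsection{The two linear problems}

We attach a graded Lie algebra $\fg_U$ to $U$, as the direct sum of the following pieces.
\begin{itemize}
\item An exponential block contributes its simple Lie algebra in the finite case, and its loop algebra (the derived affine algebra modulo its centre) in the affine case. The generators $e_i,f_i$ have degrees $\pm1$ and weights $\pm\alpha_i$, with $[e_i,f_j]=\delta_{ij}\alpha_i$. We set $E=\sum e_i$ and $F(u)=-\sum c_ie^{\alpha_i\cdot u}f_i$.
\item The massive free fields contribute the abelian algebra spanned by the $\lambda^kh_j$, $k\in\mathbb Z$. It is extended by two commuting derivations $E,F$, which act as $\lambda$ and $-m_j^2\lambda^{-1}$. We set $F(u)=F-\sum m_j^2u_j\lambda^{-1}h_j$.
\item A massless field contributes one dimension in degree zero.
\end{itemize}
The sums $E_U$ and $F_U$ over all pieces obey $\pa_aF_U=-[\epsilon_a,F_U]$ and $[E_U,F_U]=-\nabla U$. Thus
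\begin{equation}
A_+^U=\pa_+u+E_U,\qquad A_-^U=F_U(u)
\end{equation}
is a Lax pair. The algebra $\fg_U$ is generated by $\C^r$, $E_U$ and $F_U(0)$.

The loop algebras and the $\lambda^kh_j$ span an ideal $\fm_U$ of finite codimension. We use the standard realisation of affine algebras \cite[Thms.~7.4, 8.3]{kac}. Each loop algebra is a free module of finite rank over $\C[\zeta^{\pm1}]$, where $\zeta$ has positive degree. It becomes absolutely simple over $\C(\zeta)$, and it has a nondegenerate invariant form pairing opposite degrees. It follows that
\begin{equation}
\text{$\fg_1$ and $\fg_{-1}$ each have zero centraliser in $\fm$},\qquad [\fg_{\pm1},\fm_k]=\fm_{k\pm1}. \label{massive}
\end{equation}
For a loop algebra, the first property holds because its positive and negative parts each span it over $\C(\zeta)$. The second is dual to the first. For free fields both follow from $m_j\ne0$.

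Let $\K$ be the field of germs of complex meromorphic functions at $z_0$. From now on $\fg$ and $\fm$ are tensored with $\K$. Consider triples $(\xi,A,B)$, where $\xi$ is a vector field, $A\in\fg_U$ and $B\in\fg_V$, with the bracket of the operators $\xi+A+B$. Define
\begin{equation}
\begin{aligned}
\hat X_a&=(X_a,\ \epsilon_a,\ X_av),&\qquad \hat X_0&=(X_0,\ E_U,\ E_V+X_0v),\\
\hat Y_a&=(Y_a,\ 0,\ 0),& \hat Y_0&=(Y_0,\ F_U(u),\ F_V(v)).
\end{aligned}\label{hats}
\end{equation}
By (\ref{vrel}), these again satisfy (\ref{comm}).

Let $\cA_+$ be the $\K$-span of $\hat X_a,\hat X_0$ and their iterated brackets. It is filtered by the number of factors $\hat X_0$. Define $\cA_-$ likewise. These filtered spaces are unchanged if we start from the fields normalised by $v$, so the construction is symmetric in the two sides. From (\ref{comm}) and the Jacobi identity,
\begin{equation}
[\hat Y_0,\cA_+]\subset\cA_++\textstyle\sum_a\K\hat Y_a,\qquad [\hat X_0,\cA_-]\subset\cA_-+\sum_a\K\hat X_a . \label{tri}
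\end{equation}
Hence $\cA=\cA_++\cA_-$ is closed under brackets. It projects onto $\fg_U$ and onto $\fg_V$.

We call a $\K$-subspace \emph{stable} if it is preserved by brackets with (\ref{hats}). By (\ref{massive}), a non-zero stable subspace of $\fm_V$ has degrees unbounded both above and below.

Let $\cJ\subset\cA$ consist of the triples with $\xi$ vertical and $A=0$. It is stable. On $\cA_+$ the component $A$ has non-negative degrees, and its degree zero part is $\xi u$. On $\cA_-$ it has negative degrees. Hence $\cJ=\cJ_++\cJ_-$ with $\cJ_\pm=\cJ\cap\cA_\pm$. The same observation and (\ref{tri}) show that each of $\cJ_\pm$ is stable.

The elements of $\cJ_\pm$ with $\xi=0$ and $B\in\fm_V$ form a stable subspace of finite codimension in $\cJ_\pm$. Its degrees are bounded on one side, so it is zero. Therefore the kernel $\cJ+\sum_a\K\hat Y_a$ of the projection $\cA\to\fg_U$ is finite dimensional.

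Now let $\fl\subset\cA$ consist of the triples with $\xi=0$, $A\in\fm_U$ and $B\in\fm_V$. It is a stable subalgebra of finite codimension. Its intersection with $\fm_V$ is stable and finite dimensional, hence zero. By symmetry the same is true for $\fm_U$. So $\fl$ is the graph of a $\K$-linear isomorphism
\[
\Psi:\fs_U\longrightarrow\fs_V
\]
between subalgebras of finite codimension in $\fm_U$ and $\fm_V$, and $\Psi$ commutes with the action of (\ref{hats}).

We claim that $\Psi$ preserves the top degree $\nu$. For $k\geq0$, the sum of $\cA_-$ and the $k$-th filtration space of $\cA_+$ projects onto the degrees $\le k$ on either side. For large $k$ it also contains the kernels of both projections. So $\nu(\Psi A)=\nu(A)$ whenever one of them is large.

For general $A\neq0$, apply $n$ elements of the first filtration space of $\cA_+$. By (\ref{massive}), the largest top degree obtainable in this way is $\nu(A)+n$ on one side and $\nu(\Psi A)+n$ on the other. Taking $n$ large proves the claim. In the same way $\Psi$ preserves the bottom degree.

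The top components of the elements of $\fs$ span a graded subspace of finite codimension in $\fm$, preserved by $\fg_1$. By (\ref{massive}) it is all of $\fm$. Hence $\Psi$ extends by continuity to an isomorphism $\Psi_\infty$ between the algebras of formal series with degrees bounded above. Likewise it extends to an isomorphism $\Psi_0$ for series with degrees bounded below. Both commute with (\ref{hats}).

In each completion the loop algebras give the simple ideals, and the free fields give the centre. So $\Psi_\infty$ and $\Psi_0$ match the centres and pair off the loop algebras. They pair them in the same way, since $\fs_U$ meets each loop algebra non-trivially.

\subsection{The affine Toda and sine-Gordon models}

Consider one pair of loop algebras, with primes marking the side of $V$. The degree preserving part $g$ of $\Psi_\infty$ is a graded isomorphism. It therefore maps the weight lines $\K e_i$ to the lines $\K e_i'$, after relabelling. It also intertwines the degree one parts of $\hat X_0$ and of $[\hat X_a,\hat X_0]$. As the centres are zero, this means
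\[
g\Big(\sum_i e_i\Big)=\sum_ie_i',\qquad g\Big(\sum_i(\alpha_i\cdot\epsilon_a)e_i\Big)=\sum_i(\alpha_i'\cdot O_+\epsilon_a)e_i' .
\]
Hence $g(e_i)=e_i'$ and $\alpha_i'=O_+\alpha_i$. The two sets of exponents are isometric, and we identify the two loop algebras.

The linear maps of a completed loop algebra that commute with all $\ad A$ are the multiplications by Laurent series. So $\Psi_\infty\zeta\Psi_\infty^{-1}=\varphi_\infty(\zeta)$ and $\Psi_0\zeta\Psi_0^{-1}=\varphi_0(\zeta)$ for two such series. Choose $A\ne0$ in the loop algebra with both $A$ and $\zeta A$ in $\fs_U$. Then
\[
\Psi(\zeta A)=\varphi_\infty\Psi(A)=\varphi_0\Psi(A),
\]
and both $\Psi(\zeta A)$ and $\Psi(A)$ are Laurent polynomials. Thus $\varphi_\infty$ and $\varphi_0$ are expansions of one rational function $\varphi$.

The same argument for $\Psi^{-1}$ shows that $\varphi$ has a rational inverse. Since top and bottom degrees are preserved, $\varphi$ fixes $\infty$ and $0$, so $\varphi=\kappa\zeta$. Finally $\kappa=1$, because $g$ is the identity in positive degrees.

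It follows that on this loop algebra $\Psi$ is a matrix $\mathcal K(z,\zeta)$, rational in $\zeta$. Along (\ref{bt}) it satisfies
\begin{equation}
\pa_\pm\mathcal K=\mathcal K\,\ad A_\pm^U-\ad A_\pm^V\,\mathcal K . \label{gauge}
\end{equation}
This is the defect matrix equation of \cite{aagz}, in the adjoint representation.

At $\zeta\to0$, the leading part of $\mathcal K$ conjugates $\ad F_U(u)$ into $\ad F_V(v)$. Their characteristic polynomials over $\K[\zeta^{\pm1}]$ therefore agree. Let $\sum n_i\alpha_i=0$ with coprime positive integers $n_i$. Each coefficient of the characteristic polynomial of $\ad\sum t_if_i$ is homogeneous in the $t_i$ and invariant under $t_i\to e^{\alpha_i\cdot h}t_i$. So it is a fixed multiple of a power of $\prod t_i^{n_i}$.

Some coefficient of positive degree is non-zero. Indeed, at a minimum of the block $E$ and $F$ commute, and $\ad F\ad E=-\Hess U$ is invertible in degree zero, so $\ad F$ is not nilpotent. Thus a positive power of $\prod c_i^{n_i}$ equals the same power of $\prod c_i'^{\,n_i}$. Both products are positive, so they are equal.

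For an affine Toda block this says that $c_i'=c_ie^{\alpha_i\cdot h}$ for a real vector $h$. For a sine-Gordon block it says that $c'=c$. In either case the two blocks coincide.

\subsection{The free massive fields}

Take one field of mass $m$ in $U$ and one of mass $m'$ in $V$. Write the corresponding components of the two extensions as
\[
\Psi_\infty\lambda^k=\sum_{j\ge0}t_j(k)\lambda^{k-j},\qquad \Psi_0\lambda^k=\sum_{j\geq0}s_j(k)\lambda^{k+j}.
\]
Here $\hat X_0$ acts as $X_0+\lambda$ on both sides, while $\hat Y_0$ acts as $Y_0-m^2\lambda^{-1}$ and $Y_0-m'^2\lambda^{-1}$. With $\rho=m^2/m'^2$ and $t_{-1}=s_{-1}=0$ we get
\[
t_j(k+1)=t_j(k)+X_0t_{j-1}(k),\qquad s_j(k)=\rho\,s_j(k-1)+m'^{-2}\,Y_0s_{j-1}(k).
\]
By induction on $j$, both $t_j(k)$ and $\rho^{-k}s_j(k)$ are polynomials in $k$.

Let $B(l,k)$ be the coefficient of $\lambda^l$ in $(\Psi_\infty-\Psi_0)\lambda^k$. Along each diagonal with $l<k$ it is a polynomial in $k$. Along the diagonal $l-k=d\ge0$ it is a polynomial minus $s_d(k)$. The two extensions agree on a subspace of finite codimension, so $B$ has finite rank. We can thus write $B(l,k)=a(l)\cdot b(k)$ with finite dimensional vectors $a$ and $b$.

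Choose $k_1$ so large that the spans of $\{a(l):l\geq k_1\}$ and $\{b(k):k\ge k_1\}$ do not decrease when $k_1$ grows. Let $n$ be the rank of $B$ on this range. Given $d\geq0$, we can choose in this range first a set $\mathcal R$ of $n$ rows, then $l,k$ beyond $\mathcal R$ with $l-k=d$, and then a set $\mathcal C$ of $n$ columns beyond $l$, such that $\det B(\mathcal R,\mathcal C)\neq0$.

Shift all these indices by an integer $j\ge0$. The minor of size $n+1$ on the shifted rows $\mathcal R\cup\{l\}$ and columns $\mathcal C\cup\{k\}$ vanishes. All its entries other than $B(l+j,k+j)$ are polynomials in $j$. Hence
\[
s_d(k+j)\,\det B(\mathcal R+j,\mathcal C+j)
\]
is a polynomial in $j$, and its second factor is a non-zero polynomial. If $\rho\neq1$ this forces $s_d=0$, for every $d$.

So $\Psi_0$ connects only fields of equal mass. Its degree preserving part is invertible, and therefore each mass has the same multiplicity on the two sides. This completes the proof of Theorem 2.

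\section{Conclusions}

We have shown that a regular momentum conserving defect exists only for sums of the blocks (\ref{blocks}), and that between potentials bounded below it preserves every massive block. No finite number of auxiliary fields gives such a defect for the $u^4$ theory, the double sine-Gordon model or the potential $e^{au_1}\cos bu_2$ with $ab\ne0$. For potentials bounded below, the gauge transformation which is the starting point of \cite{aagz} follows from momentum conservation on each affine or sine-Gordon block, in the form (\ref{gauge}).

Reality of the defect was used only for (\ref{rot}) and for the subspace $\fk$. Suppose instead that $\omega$ is real and constant, while $\Phi$ and $\Omega$ are holomorphic near a point with real $u,v$, as for the sine-Gordon defect of \cite{aagz}. Then (\ref{rot}) still holds, the $X_a,Y_a$ are constant, and $\fk=0$. The necessity statements therefore cover these complex defects too.

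We have classified the theories, but not the defects which a given pair of theories admits. We have also not treated indefinite or field dependent bulk kinetic terms, defects which impose algebraic relations between $u$ and $v$, or the involution of the modified charges.

\end{document}
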